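\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\title{The Conjectures of Snevily and Frankl Hold near the Middle Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conjectures of Snevily and of Frankl predict the bound $\binom ns$ for nonuniform families on $n$ points with $s$ admissible intersection sizes or $s$ admissible set differences. We prove both conjectures for $2s-1\le n\le 2s+\sqrt s$, over the integers and for every modulus, and determine the extremal families. For differences modulo a prime and all $n\ge2s-1$, we lower the general bound from $\sum_i\binom n{s-2i}$ to $\sum_i\binom n{s-3i}$, which proves Frankl's conjecture for $s=2$. We do not settle either conjecture in full.
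\end{abstract}

\section{Introduction}

Restrictions on the way two sets may overlap are a central theme of extremal set theory. A family $\mathcal F\subseteq2^{[n]}$ is \emph{$L$-intersecting} if $|A\cap B|\in L$ for all distinct $A,B\in\mathcal F$, and \emph{$L$-differencing} if $|A\setminus B|\in L$ for all such ordered pairs. Here $L$ is either a set of integers or a set of residue classes. The Ray-Chaudhuri--Wilson theorem bounds a uniform family with $s$ intersection sizes by $\binom ns$ \cite{RW}, and Frankl and Wilson proved a counterpart modulo primes \cite{FW}.

Two conjectures ask whether uniformity can be replaced by a condition that prevents containment. We state them for $n\ge2s-1$, since for smaller $n$ a middle level can already exceed the bound.

\begin{conj}[Snevily \cite{Sn94,Sn95}]\label{conj:S}
Let $n\ge2s-1$, and let $L$ be a set of $s$ residues modulo a prime. If $\mathcal F\subseteq2^{[n]}$ is $L$-intersecting and no member has its size in $L$, then $|\mathcal F|\le\binom ns$.
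\end{conj}

\begin{conj}[Frankl \cite{Fr85}]\label{conj:F}
Let $n\ge2s-1$, and let $L$ be a set of $s$ nonzero residues modulo a prime. If $\mathcal F\subseteq2^{[n]}$ is $L$-differencing, then $|\mathcal F|\le\binom ns$.
\end{conj}

A large prime gives the integer versions. Frankl's question is sometimes stated only for large $n$, and we follow \cite{XY} in considering its modular form. In both conjectures $\mathcal F$ is an antichain, so Sperner's theorem \cite{Sp} covers $n\le2s+1$.

Snevily \cite{Sn94}, for intersections, and Liu and Liu \cite{LL}, for differences, proved
\begin{equation}\label{eq:old}
|\mathcal F|\le\sum_{i=0}^s\binom{n-1}i=\binom ns+\binom n{s-2}+\binom n{s-4}+\cdots.
\end{equation}
Snevily also obtained the bound $\binom ns$ for large $n$ when the set sizes and intersection sizes are fixed integers and the former exceed the latter \cite{Sn95}. For the integer interval $L=\{1,\ldots,s\}$, Frankl's bound was proved for large $n$ in \cite{Fr17,GLX}, and recently for all $n\ge2s-1$ by Ge, Xu and Zhao \cite{GXZ}. The last paper also treats every other fixed set of integers as $n\to\infty$. Xu and Yip \cite{XY} extended \eqref{eq:old} to certain sets of differences modulo prime powers.

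These results do not give the exact bound for arbitrary $L$ when $s$ is comparable to $n$. Our first theorem does so in a window of growing width, under hypotheses weaker than those of the conjectures.

\begin{theorem}\label{thm:middle}
Let $s\ge1$ and $2s-1\le n\le2s+\sqrt s$. Let $\mathcal F\subseteq2^{[n]}$ be an antichain satisfying one of the following conditions, where $A,B$ range over distinct members.
\begin{enumerate}[(i)]
\item The numbers $|A\cap B|$ do not include $s+1$ consecutive integers.
\item The numbers $|A\setminus B|$ do not include all of $1,\ldots,s+1$.
\end{enumerate}
Then $|\mathcal F|\le\binom ns$, with equality only for $\binom{[n]}s$ and $\binom{[n]}{n-s}$.
\end{theorem}

A proper set of $s$ residue classes cannot contain $s+1$ consecutive integers. Hence Conjectures~\ref{conj:S} and~\ref{conj:F} hold in this range, even for composite moduli.

Our second theorem applies to all $n\ge2s-1$ and removes the term $\binom n{s-2}$ from \eqref{eq:old} in the case of differences.

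\begin{theorem}\label{thm:three}
Let $s\ge1$ and $n\ge2s-1$. Let $f(x)=\sum_{i=0}^s\alpha_i\binom xi$, where the $\alpha_i$ lie in a field $\mathbb K$ and $\alpha_0\ne0$. If $\mathcal F\subseteq2^{[n]}$ satisfies $f(|A\setminus B|)=0$ for all distinct $A,B\in\mathcal F$, then
\[
|\mathcal F|\le\binom ns+\binom n{s-3}+\binom n{s-6}+\cdots.
\]
\end{theorem}

Theorem~\ref{thm:middle} uses Katona's cycle method \cite{Ka72}, in the weighted form familiar from \cite{GKK,Ka98}. A forbidden intersection or difference ties each arc that is too heavy to a position carrying little or no weight, and each such position is used at most twice.

For Theorem~\ref{thm:three}, we show that a linear dependence can be confined to sets that split more and more prescribed pairs of points. The resulting sum is the one Frankl obtained by recursion for antichains of bounded VC-dimension \cite{Fr89}, and our argument is a linear version of that recursion. In the VC setting, the decomposition along two points, and point indicators involving only the variables outside a member, also appear in \cite[Appendix~A]{ZG}.

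\begin{cor}\label{cor:mod}
Let $\mathcal F\subseteq2^{[n]}$.
\begin{enumerate}[(i)]
\item Under the hypotheses of Conjecture~\ref{conj:F}, we have $|\mathcal F|\le\sum_{i\ge0}\binom n{s-3i}$. In particular, the conjecture holds for $s=2$, for every prime and every $n\ge3$.
\item If $q$ is a prime power, $n\ge2q-3$, and $q\nmid|A\setminus B|$ for all distinct $A,B\in\mathcal F$, then $|\mathcal F|\le\sum_{i\ge0}\binom n{q-1-3i}$.
\end{enumerate}
\end{cor}

For (i), take $f(x)=\prod_{\ell\in L}(x-\ell)$ over $\mathbb F_p$, where $p$ is the modulus. For (ii), let $p$ be the prime dividing $q$ and take $f(x)=\sum_{i<q}(-1)^i\binom xi$ over $\mathbb F_p$. For $x\ge1$ this equals $(-1)^{q-1}\binom{x-1}{q-1}$, which vanishes by Lucas's theorem unless $q\mid x$. When $q=4$, the bound is $\binom n3+1$. This replaces the bound $\binom n3+n$ of \cite{XY} and is within one of the size of $\binom{[n]}3$.

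\medskip
\noindent\textbf{Organization of the paper.}
Section~2 proves the two cyclic estimates and deduces Theorem~\ref{thm:middle}. Section~3 constructs the spanning set behind Theorem~\ref{thm:three}. Section~4 describes the limits of the two arguments.

\section{Arcs and vacancies}

Throughout this section, $\mathcal F$ is an antichain with at least two members, so $\varnothing,[n]\notin\mathcal F$. Put $t=n-2s$ and assume $2\le t\le\sqrt s$. The cases $t\le1$ are treated in the proof of Theorem~\ref{thm:middle}. Define
\[
\omega(A)=\binom n{|A|}\Big/\binom ns.
\]
A member $A$ is \emph{central} if $s<|A|<n-s$, and \emph{giant} if $|A|\ge(n+s+2)/2$. A member that is not central has weight at most one.

\begin{lemma}\label{lem:weights}
Every member has weight less than $9/7$. Every giant member has weight at most $3/7$.
\end{lemma}

\begin{proof}
We have
\[
\frac{\binom n{\lfloor n/2\rfloor}}{\binom ns}
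=\prod_{i=s}^{\lfloor n/2\rfloor-1}\left(1+\frac{n-2i-1}{i+1}\right)
\le\exp\left(\frac{\lfloor t^2/4\rfloor}{s+1}\right)<e^{1/4}<\frac97.
\]
If $A$ is giant, then $k=n-|A|$ satisfies $k+1\le(s+t)/2\le s$. Hence
\[
\omega(A)\le\frac{\binom nk}{\binom n{k+1}}=\frac{k+1}{n-k}\le\frac{s+t}{3s+t+2}\le\frac37,
\]
where the last step is equivalent to $2t\le s+3$.
\end{proof}

A cyclic order identifies $[n]$ with $\mathbb Z_n$. An \emph{arc} is a member of $\mathcal F$ of the form $\{i,i+1,\ldots,i+a-1\}$, and $i$ is its \emph{start}. Since $\mathcal F$ is an antichain, distinct arcs have distinct starts and distinct last points. A position is \emph{vacant} if no arc starts there.

The \emph{slack} of a position is $1$ if it is vacant, and $1-\omega(A)$ if the arc $A$ starts there. Only starts of central arcs have negative slack. Write $S$ for the total slack and $c$ for the number of central arcs.

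\begin{lemma}\label{lem:average}
Suppose that $S>0$ in every cyclic order with $c>0$. Then $|\mathcal F|\le\binom ns$, with equality only for $\binom{[n]}s$ and $\binom{[n]}{n-s}$.
\end{lemma}

\begin{proof}
If $c=0$, all slacks are nonnegative, so $S\ge0$ in every cyclic order. In a uniformly random order, a member $A$ is an arc with probability $n/\binom n{|A|}$. Therefore
\[
0\le\mathbb E S=n-n|\mathcal F|\Big/\binom ns,
\]
which proves the bound.

If equality holds, then $S=0$ and hence $c=0$ in every order. Every position then has slack zero, so it starts an arc of size $s$ or $n-s$. The arc starting at $i+1$ is not contained in the arc starting at $i$, so it is at least as long. Going around the circle shows that all arcs have the same size. Any two members $A,B$ are arcs of a common order, obtained by listing $A\setminus B$, $A\cap B$, $B\setminus A$ and then the remaining points. Thus $\mathcal F$ is uniform, and it is one of the two stated levels.
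\end{proof}

We verify the hypothesis of Lemma~\ref{lem:average} first for differences, where each central arc receives its own vacancy.

\begin{prop}\label{prop:diff}
If $\mathcal F$ satisfies condition (ii) of Theorem~\ref{thm:middle}, then every cyclic order has at least $c$ vacant positions.
\end{prop}

\begin{proof}
Choose $j\in\{1,\ldots,s+1\}$ that does not occur as a difference, and call an arc \emph{long} if its size exceeds $n-j$. Since $j\le n/2$, both long arcs and central arcs have size at least $j$. No central arc is long.

Suppose that an arc $A$ of size at least $j$ starts at $i$. We show that $i+j$ is vacant or starts a long arc. Rotate so that $i=0$, and suppose that $B=\{j,\ldots,j+b-1\}$ is an arc with $b\le n-j$. Then $B$ avoids $\{0,\ldots,j-1\}$. Since $B\not\subseteq A$, it contains all the other points of $A$. This gives $|A\setminus B|=j$, a contradiction.

Now let a central arc start at $i$, and follow the positions $i+j,i+2j,\ldots$. Until a vacancy is met, each of them starts a long arc. The sequence eventually returns to $i$, whose arc is not long, so a vacancy is met first. Assign this vacancy to the central arc. The position $i$ is recovered by stepping backwards from the vacancy, in steps of $j$, to the first position that does not start a long arc. Hence the assignment is injective.
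\end{proof}

For intersections we measure from the end of an arc. If $A$ starts at $i$ and $0\le j<|A|$, put
\[
\sigma_j(A)=i+|A|-j.
\]
For fixed $j$, the map $\sigma_j$ is injective, because distinct arcs have distinct last points.

\begin{lemma}\label{lem:wrap}
Suppose that no two distinct members meet in exactly $j\ge0$ points. If $A$ is an arc with $|A|>j$ and an arc $B$ starts at $\sigma_j(A)$, then $|A|+|B|\ge n+j+1$.
\end{lemma}

\begin{proof}
Rotate so that $A=\{0,\ldots,a-1\}$, and put $b=|B|$. Since $0<a-j<n$, the two arcs are distinct. As $B\not\subseteq A$, we have $b>j$. If $a-j+b\le n$, then $A\cap B$ consists of the last $j$ points of $A$, which is excluded.
\end{proof}

Call a position \emph{light} if it is vacant or starts a giant arc. By Lemma~\ref{lem:weights}, a light position has slack at least $4/7$.

\begin{prop}\label{prop:int}
If $\mathcal F$ satisfies condition (i) of Theorem~\ref{thm:middle}, then every cyclic order has at least $c/2$ light positions.
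\end{prop}

\begin{proof}
Let $\Lambda$ be the set of intersection sizes of distinct members. By condition (i), there is a largest $u\in\{0,\ldots,s\}$ outside $\Lambda$. Let $v$ be the smallest integer greater than $s$ outside $\Lambda$. All integers strictly between $u$ and $v$ lie in $\Lambda$, so
\begin{equation}\label{eq:gap}
s+1\le v\le u+s+1.
\end{equation}

We first attach a light position $\rho(B)$ to every arc $B$ with $|B|>v$. If $\sigma_v(B)$ is vacant, let $\rho(B)=\sigma_v(B)$. Otherwise an arc $B'$ starts there, and Lemma~\ref{lem:wrap} gives
\[
|B|+|B'|\ge n+v+1\ge n+s+2.
\]
Thus at least one of $B,B'$ is giant. Choose such an arc and let $\rho(B)$ be its start.

By the injectivity of $\sigma_v$, a vacancy has at most one preimage under $\rho$. The start of a giant arc has at most two, since that arc can play each of the roles $B$ and $B'$ only once.

We now assign a light position to each central arc $A$. Note that $|A|>s\ge u$, so $\sigma_u(A)$ is defined.
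\begin{enumerate}[(a)]
\item If $|A|>v$, assign $\rho(A)$.
\item If $|A|\le v$ and $\sigma_u(A)$ is vacant, assign $\sigma_u(A)$.
\item If $|A|\le v$ and an arc $B$ starts at $\sigma_u(A)$, assign $\rho(B)$.
\end{enumerate}
In case (c), Lemma~\ref{lem:wrap} gives $|B|\ge n+u+1-|A|$. Using $|A|\le n-s-1$ and \eqref{eq:gap}, we obtain $|B|\ge u+s+2>v$, so $\rho(B)$ is defined. Using $|A|\le v$ and \eqref{eq:gap}, we obtain $|B|\ge n-s$, so $B$ is not central.

Since $\sigma_u$ is injective, the arcs to which $\rho$ is applied in (a) and (c) are therefore all distinct. A vacancy is assigned at most once through (b) and at most once through $\rho$. The start of a giant arc is assigned only through $\rho$, and so at most twice. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:middle}]
If $2s-1\le n\le2s+1$, the levels $s$ and $n-s$ are the middle levels. Sperner's theorem states that an antichain has at most $\binom n{\lfloor n/2\rfloor}$ members, with equality only for a complete middle level. This is the required assertion.

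Otherwise $2\le t\le\sqrt s$, and we may assume $|\mathcal F|\ge2$. By Proposition~\ref{prop:diff} or Proposition~\ref{prop:int}, every cyclic order has at least $c/2$ light positions. Their slacks sum to at least $2c/7$. By Lemma~\ref{lem:weights}, the start of each central arc has slack greater than $-2/7$, and all other slacks are nonnegative. Hence $S>0$ whenever $c>0$, and Lemma~\ref{lem:average} completes the proof.
\end{proof}

\section{Pairing and elimination}

We evaluate a polynomial at a set by evaluating it at the characteristic vector, and write $x_T=\prod_{i\in T}x_i$. Replacing $x_i^2$ by $x_i$ does not change these values or raise the degree.

A difference condition holds in both directions. It therefore gives two formulas for each point indicator, involving complementary sets of variables. This is the only property that we use.

\begin{prop}\label{prop:local}
Let $n\ge2s+2$ and $\mathcal F\subseteq2^{[n]}$. Suppose that for each $A\in\mathcal F$ there are polynomials
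\[
p_A\in\mathbb K[x_i:i\in A],\qquad q_A\in\mathbb K[x_i:i\notin A]
\]
of degree at most $s$ such that $p_A(B)=q_A(B)=\mathbf 1_{\{A=B\}}$ for all $B\in\mathcal F$. Then $|\mathcal F|\le\sum_{i\ge0}\binom n{s-3i}$.
\end{prop}

For $1\le j\le s+1$, put $y_j=x_{2j-1}$ and define
\[
\mathcal M_j=\bigl\{y_1\cdots y_{j-1}x_T:\ T\subseteq\{2j+1,\ldots,n\},\ |T|\le s-j+1\bigr\}.
\]
Let $\mathcal M=\mathcal M_1\cup\cdots\cup\mathcal M_{s+1}$. We will show that these monomials span $\mathbb K^{\mathcal F}$.

\begin{lemma}\label{lem:monomials}
The following hold.
\begin{enumerate}[(i)]
\item Let $1\le j\le s+1$. A squarefree monomial of degree at most $s$ belongs to $\mathcal M$ if it involves none of $x_2,x_4,\ldots,x_{2j}$ and omits at least one of $y_1,\ldots,y_j$.
\item We have $|\mathcal M|=\sum_{i\ge0}\binom n{s-3i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $h\le j$ be the least index for which $y_h$ is omitted. The monomial equals $y_1\cdots y_{h-1}x_T$ with $T\cap[2h]=\varnothing$ and $|T|\le s-h+1$. It therefore lies in $\mathcal M_h$.

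For (ii), the sets $\mathcal M_j$ are disjoint, since $j$ is the index of the first omitted $y$-variable. The size of $\mathcal M_j$ is the coefficient of $z^s$ in $z^{j-1}(1+z)^{n-2j}/(1-z)$, and this coefficient is zero for $j>s+1$. As formal power series,
\[
\sum_{j\ge1}\frac{z^{j-1}(1+z)^{n-2j}}{1-z}
=\frac{(1+z)^n}{(1-z)\bigl((1+z)^2-z\bigr)}
=\frac{(1+z)^n}{1-z^3}.
\]
Extracting the coefficient of $z^s$ proves (ii).
\end{proof}

Call a set \emph{$j$-split} if it contains exactly one point of each of $\{1,2\},\ldots,\{2j-1,2j\}$. Every set is $0$-split. For $\lambda\in\mathbb K^{\mathcal F}$ and a polynomial $g$, write $\lambda(g)=\sum_{B\in\mathcal F}\lambda_Bg(B)$.

\begin{lemma}\label{lem:split}
Under the hypotheses of Proposition~\ref{prop:local}, suppose that $\lambda(g)=0$ for every $g\in\mathcal M$. Then every $A$ with $\lambda_A\ne0$ is $(s+1)$-split.
\end{lemma}

\begin{proof}
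Let $1\le j\le s+1$, and assume inductively that all sets in the support of $\lambda$ are $(j-1)$-split. Consider $A\in\mathcal F$ containing neither or both of $2j-1,2j$. Put $g=p_A$ in the first case and $g=q_A$ in the second. In both cases, $g$ involves neither $y_j$ nor $x_{2j}$.

Substitute $x_{2h}=1-y_h$ for all $h<j$, and reduce to a multilinear polynomial $\widetilde g$. By the induction hypothesis, $g$ and $\widetilde g$ agree on the support of $\lambda$. Every monomial of $\widetilde g$ has degree at most $s$ and omits $x_2,x_4,\ldots,x_{2j}$ and $y_j$. It belongs to $\mathcal M$ by Lemma~\ref{lem:monomials}(i). Therefore
\[
\lambda_A=\lambda(g)=\lambda(\widetilde g)=0.
\]
Thus all sets in the support are $j$-split, which completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Suppose that $\lambda$ annihilates $\mathcal M$, and let $A\in\mathcal F$. Substitute $x_{2h}=1-y_h$ in $p_A$ for all $h\le s+1$, and reduce to a multilinear polynomial. By Lemma~\ref{lem:split}, this does not change its values on the support of $\lambda$.

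Each resulting monomial has degree at most $s$, so it omits one of $y_1,\ldots,y_{s+1}$. Lemma~\ref{lem:monomials}(i) places it in $\mathcal M$, and hence $\lambda_A=\lambda(p_A)=0$. Thus $\lambda=0$, so $\mathcal M$ spans $\mathbb K^{\mathcal F}$. The bound follows from Lemma~\ref{lem:monomials}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Since $f(0)=\alpha_0\ne0$, the family is an antichain, and Sperner's theorem covers $n\le2s+1$. For $n\ge2s+2$, normalize $\alpha_0=1$ and put
\[
p_A=\sum_{\substack{T\subseteq A\\|T|\le s}}\alpha_{|T|}\prod_{i\in T}(1-x_i),
\qquad
q_A=\sum_{\substack{T\subseteq[n]\setminus A\\|T|\le s}}\alpha_{|T|}x_T.
\]
Then $p_A(B)=f(|A\setminus B|)$ and $q_A(B)=f(|B\setminus A|)$. Both equal $\mathbf 1_{\{A=B\}}$ on $\mathcal F$, so Proposition~\ref{prop:local} applies.
\end{proof}

\section{Concluding remarks}

Under condition (ii), the width of the window in Theorem~\ref{thm:middle} is optimal up to a factor of order $\sqrt{\log s}$. This follows from the standard checksum construction of constant-weight codes \cite{GS}.

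\begin{prop}\label{prop:limit}
For large $s$ and $n=2s+\lceil3\sqrt{s\ln s}\,\rceil$, there is an antichain in $2^{[n]}$ with more than $\binom ns$ members in which no difference has size one.
\end{prop}

\begin{proof}
Partition $\binom{[n]}{\lfloor n/2\rfloor}$ according to the sum of the elements modulo $n$. Exchanging one element changes this sum, so no class contains a pair with difference one. With $t=n-2s$, the product formula in Lemma~\ref{lem:weights} gives
\[
\binom n{\lfloor n/2\rfloor}\Big/\binom ns
=\exp\left((1+o(1))\frac{t^2}{4s}\right)=s^{9/4+o(1)}>n.
\]
Hence the largest class has more than $\binom ns$ members.
\end{proof}

A proof of Conjecture~\ref{conj:F} for substantially larger $n$ must therefore use more than the absence of one arbitrary value from $\{1,\ldots,s+1\}$. The first case not decided by our results is $s=3$, where Corollary~\ref{cor:mod} leaves a gap of a single set. In a counterexample, the monomials $\mathcal M$ would form a basis of $\mathbb K^{\mathcal F}$ for every ordering of the ground set.

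For Conjecture~\ref{conj:S}, the intersection condition supplies the polynomials $p_A$ of Proposition~\ref{prop:local}, but no evident substitute for $q_A$. We do not know whether the bound of Theorem~\ref{thm:three} holds in that setting.

\end{document}
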